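# Sharp superconcentration for minimal surfaces in first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembin and Garban proved that the maximal flow through $[0,n]^{d-1}\times[0,H]$ has variance $O(n^{d-1}/\log n)$ when the capacities take two values and $H\ge h_0n$. We prove the bound $Cn^{d-1}/\log H+C$ for general capacity laws and all $H\ge n^{(d-1)/(d+1)+\varepsilon}$. For $d\ge4$ and weak disorder we show that the variance has order exactly $n^{d-1}/\log H$, for all heights between $(\log n)^{C}$ and $\exp(cn^{d-1})$.

## 1. Introduction

Let $d\ge2$, and give the edges of $\mathbb Z^d$ i.i.d. capacities $t_e\ge0$ with law $G$. Let $\Phi_{n,H}$ be the maximal flow from the bottom to the top of $\{0,\dots,n\}^{d-1}\times\{0,\dots,H\}$. Equivalently, it is the least capacity of a set of edges separating these two faces.

### Previous results

Dembin and Garban [DG] treated laws with two values $0<a<b$. They proved
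$$\operatorname{Var}\Phi_{n,H}\le C\,\frac{n^{d-1}}{\log n}\qquad\text{for }H\ge h_0n,$$
where $h_0$ is a large constant. They also proved $\operatorname{Var}\Phi_{n,H}\ge cn^{d-1}/H$ when $G(\{b\})>p_c$. Their Open Questions 3–5 ask:

- whether the upper bound holds for general laws;
- whether it holds for $H\ge n^\varepsilon$;
- whether, for $H$ linear in $n$, the variance is described by an exponent $\alpha(d)\in(d-2,d-1)$.

I know of no later improvement of these bounds for $d\ge3$. For the different problem in which the surface is anchored along the lateral boundary, Bassan, Gilboa and Peled [BGP] proved localization for $d\ge4$ and weak disorder.

For passage times, the logarithmic gain is due to Benjamini, Kalai and Schramm [BKS], and was extended to general laws in [BR, DHS]. Power savings have recently been obtained for rotationally invariant models [BSS, AB], but remain open on the lattice.

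### New results

**Theorem 1.** There is $p_0=p_0(d)>0$ with the following property. Suppose that $G(\{0\})\le p_0$ and $\mathbb E[t_e^2\log(1+t_e)]<\infty$. For every $\varepsilon>0$ there is $C=C(d,G,\varepsilon)$ such that
$$\operatorname{Var}\Phi_{n,H}\le C\,\frac{n^{d-1}}{\log H}+C\qquad\text{for all }n\ge2,\quad H\ge n^{\frac{d-1}{d+1}+\varepsilon}.$$
For $d=2$ the bound holds for all $H\ge2$.

This contains the theorem of [DG] and improves it in three ways. The law may be continuous, unbounded, and have mass near zero. The height may be a sublinear power of $n$, for example $n^{1/2+\varepsilon}$ when $d=3$. The gain is $\log H$ rather than $\log n$.

**Theorem 2.** Let $d\ge4$ and let $\xi$ be a non-constant random variable in $[0,1]$. There is $\delta_0>0$ such that, if $G$ is the law of $1+\delta\xi$ with $0<\delta\le\delta_0$, then for all large $n$
$$c\,\frac{n^{d-1}}{\log H}\le\operatorname{Var}\Phi_{n,H}\le C\,\frac{n^{d-1}}{\log H}\qquad\text{whenever }(\log n)^{C}\le H\le e^{cn^{d-1}}.$$
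Here $c,C>0$ depend only on $d$ and $G$.

By scaling, Theorem 2 covers two-valued laws with given probabilities and $b/a$ close to $1$. So the order in Theorem 1 is optimal in general. For these laws the answer to Question 4 of [DG] is yes, and the answer to Question 5 is no.

For general $G$ and $d\ge3$, the heights between $n^\varepsilon$ and $n^{(d-1)/(d+1)}$ remain open.

### Method

It is observed in [DG] that the averaging trick of [BKS] fails for surfaces, because shifting a surface seems to cost too much. Our main new estimate, Proposition 7, shows that shifting the cylinder vertically by one changes the flow by $O(n^{d-1}H^{-(d+1)/2})$ in $L^1$, for $(\log n)^6\le H\le n$. Above the threshold in Theorem 1 this is much smaller than $n^{(d-1)/2}$, so averaging works after all. The estimate rests on a rearrangement inequality for the expected minimal capacity between two obstacles (Lemma 3).

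Theorem 2 also needs rigidity of the surface with free lateral boundary. We prove this by shifting the disorder, following ideas of [DZ, BGP].

## 2. Preliminaries

Put $D=d-1$. An *$n$-box* $\Lambda\subset\mathbb Z^D$ is a product of intervals, each having between $n$ and $2n$ points. We work in the graph $\Lambda\times\mathbb Z$, and constants are uniform over $n$-boxes. Write $Q(v,r)$ for the $\ell^\infty$-ball in $\Lambda\times\mathbb Z$. An edge $\{v,v+\mathbf e_i\}$ with $v=(x,z)$ *belongs to column $x$*.

Let $L_i=\{(x,z):z\le i\}$. A *cut* is a set $S$ with $L_i\subset S\subset L_j$ for some $i,j$. Write $\partial S$ for its edge boundary and $S+i$ for its vertical translate. Put $t(E)=\sum_{e\in E}t_e$ and $T(S)=t(\partial S)$. For cuts $A\subset B$ let
$$\Phi(A,B)=\min_{A\subset S\subset B}T(S),\qquad g(w)=g_\Lambda(w)=\mathbb E\,\Phi(L_0,L_w).$$
Thus $\Phi_{n,H}=\Phi(L_0,L_{H-1})$ for $\Lambda=\{0,\dots,n\}^D$. The *canonical minimizer* is a minimizer with fewest boundary edges, with remaining ties broken by a fixed rule.

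The function $g$ is non-increasing. Apply the inequality $T(S\cap S')+T(S\cup S')\le T(S)+T(S')$ to minimizers for $(L_0,L_{w+1})$ and $(L_1,L_w)$. This gives $2g(w)\le g(w+1)+g(w-1)$, so **$g$ is convex**.

### Standard inequalities

Let $Z=\min_E(c_E+t(E))$, where $E$ ranges over a finite family of sets of at most $N$ edges and the $c_E$ are constants.

**(C1)** $\mathbb P(Z\le\mathbb EZ-s)\le\exp(-s^2/(4N\mathbb Et_e^2))$ for $s>0$.

This is [BLM, Corollary 3] applied to $-Z$. Indeed, replacing $t_e$ by an independent copy $t_e'$ increases $Z$ by at most $t'_e$, and only if $e$ lies in a fixed optimal set.

**(C2)** If the capacities lie in an interval of length $\Delta$, then $\mathbb P(|Z-\operatorname{med}Z|\ge s)\le4\exp(-s^2/(4N\Delta^2))$.

This is Talagrand's concentration inequality for concave Lipschitz functions [T2].

**(C3)** Let $f\in L^2$ be a function of countably many independent fair bits, and let $\partial_if$ be its increment in bit $i$. For $\lambda>1$,
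$$\operatorname{Var}f\le\frac{C}{\log\lambda}\sum_i\|\partial_if\|_2^2+C\lambda^2\sum_i\|\partial_if\|_1^2 .$$

For finitely many bits, [T1, Theorem 1.5] gives $\operatorname{Var}f\le C\sum_i\|\partial_if\|_2^2/(1+\log(\|\partial_if\|_2/\|\partial_if\|_1))$. Split this sum according to whether the ratio of norms exceeds $\lambda$. Martingale convergence gives the countable case.

**(P)** On a lattice box $R$ whose sides have order $r$, the Poincaré inequality $\sum_R|f-\operatorname{med}_Rf|\le Cr\|\nabla f\|_{\ell^1(R)}$ holds.

### Connectivity and the good event

Call two edges adjacent if they share a vertex or lie on a common unit square. At most $C_d^s$ connected sets of $s$ edges contain a given edge.

If a vertex set and its complement are both connected, its edge boundary is connected (cf. [Ti]). Otherwise, split the boundary into two non-adjacent parts. Each unit square, and hence each cycle, meets each part an even number of times. But some cycle meets each part exactly once, a contradiction.

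The canonical minimizer $S$ for $(L_0,L_w)$ is connected and has connected complement, since flipping a finite component only deletes boundary edges. So $\partial S$ is connected.

From now until the end of Section 4, $n$ is large,
$$k=\lceil\log^2n\rceil,\qquad\text{and}\qquad(\log n)^5\le w\le e^{k/3}.\tag{1}$$
Choose $0<a<M$ with $\mathbb P(t_e\notin[a,M])\le2p_0$. Let $\mathcal G$ be the following event: every connected set of at least $k$ edges that meets $\Lambda\times[-e^{k/2},e^{k/2}]$ has at least half of its capacities in $[a,M]$. For small $p_0$, a union bound gives $\mathbb P(\mathcal G^c)\le Cn^De^{-k/2}$. This is *negligible*, meaning $O(n^{-q})$ for every $q$.

Let $S$ be the canonical minimizer for $(L_0,L_w)$. Each edge of $\partial S$ lies in a connected $k$-element subset of $\partial S$. A union of such subsets has components of size at least $k$. Hence, on $\mathcal G$,
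$$|E|\le\tfrac2a\,t\big(\{e\in\partial S:\operatorname{dist}_\infty(e,E)\le2k\}\big)\qquad\text{for all }E\subset\partial S.\tag{2}$$

Put $\mathcal G'=\mathcal G\cap\{T(S)\le2g(0)\}$. The variables $T(L_0),\dots,T(L_w)$ are independent with mean $g(0)$, so $\mathbb P(T(S)>2g(0))\le2^{-w}$. Thus $\mathcal G'$ fails with negligible probability. On $\mathcal G'$ we have $|\partial S|\le N$, where $N=C|\Lambda|\ge|\Lambda|$ is fixed from now on.

Write $\Phi^N(A,B)$ for the minimum restricted to cuts with at most $N$ boundary edges.

## 3. A rearrangement inequality

Define the height function of a cut by
$$\varphi_S(x)=\#\{z>0:(x,z)\in S\}-\#\{z\le0:(x,z)\notin S\}.$$

**Lemma 3.** Let $A\subset B$ be cuts, and let $\omega(x)$ be the number of sites of $B\setminus A$ over $x$. Put
$$A^*=\{(x,z):z\le-\lceil\omega(x)/2\rceil\},\qquad B^*=\{(x,z):z\le\lceil\omega(x)/2\rceil\}.$$
Then $\mathbb E\Phi(A^*,B^*)\le\mathbb E\Phi(A,B)$.

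*Proof.* For a cut $S$ let $\hat S=\{(x,z):(x,1-z)\notin S\}$. Then $\varphi_{\hat S}=-\varphi_S$, and $\Phi(\hat B,\hat A)$ has the law of $\Phi(A,B)$. Fix $R$ with $L_{-R}\subset A\subset B\subset L_R$, and let $m$ be large.

For $1\le i\le m$ let $S_i$ be a minimizer for $(A+i,B+i)$, and $S_i'$ a minimizer for $(\hat B+i,\hat A+i)$. Put $U=\sum_i(\mathbf 1_{S_i}+\mathbf 1_{S_i'})$. Then
$$\sum_{j=1}^{2m}T(\{U\ge j\})=\sum_et_e|\nabla_eU|\le\sum_{i=1}^m\big(T(S_i)+T(S_i')\big).\tag{3}$$

Replacing each minimizer by its lower or upper obstacle gives deterministic bounds $U^-\le U\le U^+$. For $m\ge2R$ both bounds are non-increasing in $z$. For $R<z\le m-R$ we have $\sum_i\mathbf 1_{A+i}(x,z)=\varphi_A(x)+m-z+1$, and similarly for the other obstacles. Since $\omega=\varphi_B-\varphi_A$, in this range
$$U^\pm(x,z)=2(m-z+1)\pm\omega(x).$$

It follows that, for $2R<h<m-2R$ and $j\in\{2(m-h)+1,\,2(m-h)+2\}$,
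$$A^*+h\subset\{U\ge j\}\subset B^*+h.$$
Taking expectations in (3) gives $2(m-4R-1)\,\mathbb E\Phi(A^*,B^*)\le2m\,\mathbb E\Phi(A,B)$. Let $m\to\infty$. ∎

## 4. The cost of confinement

We begin with density estimates of De Giorgi type. Call an edge *light* if $t_e\le M$. On $\mathcal G$, in the range of heights we use, a self-avoiding path with at most $j$ light edges has length at most $\max(k,2j)$.

**Lemma 4.** Assume $\mathcal G$. Let $L_{-w}\subset A\subset B\subset L_w$, let $S$ be the canonical minimizer for $(A,B)$, and let $4k^2\le r\le n/10$.

- If $v\in S$ and $Q(v,r)\cap A=\emptyset$, then $|Q(v,r)\cap S|\ge cr^d$.
- If $v\notin S$ and $Q(v,r)\subset B$, then $|Q(v,r)\setminus S|\ge cr^d$.

*Proof.* The two statements are symmetric, so we prove the first. Let $Z_j$ be the set of vertices joined to $v$ by a path in $S$ with at most $j$ light edges. For $j\le r/2$ we have $Z_j\subset Q(v,r)$, so $S\setminus Z_j$ is admissible.

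Let $E_j$ be the set of edges from $Z_j$ to $S\setminus Z_j$. These edges are light and end in $Z_{j+1}\setminus Z_j$. The set $E_j$ is non-empty, since otherwise removing $Z_j$ would only delete boundary edges. Hence $|Z_j|>j$. Also, $T(S\setminus Z_j)\ge T(S)$ gives
$$t(\partial Z_j)\le2t(E_j)\le4dM(|Z_{j+1}|-|Z_j|).$$

The complement of $Q(v,r)$ is connected, so the complement of $Z_j$ has a unique infinite component. The edges from $Z_j$ to that component form a connected set. Every coordinate line meeting $Z_j$ contains such an edge, so by the Loomis–Whitney inequality there are at least $|Z_j|^{D/d}$ of them.

For $j\ge k^2$ this number is at least $k$, and therefore $t(\partial Z_j)\ge\frac a2|Z_j|^{D/d}$. Thus $|Z_{j+1}|^{1/d}\ge|Z_j|^{1/d}+c$ for $k^2\le j\le r/2$. Sum over $j$. ∎

**Lemma 5.** Assume $\mathcal G$, and let $S$ be the canonical minimizer for $(L_0,L_w)$.

(a) If $4k^2\le r\le n/10$ and $Q(v,r)$ meets both $S$ and its complement, then the edges of $\partial S$ inside $Q(v,4r)$ have total capacity at least $cr^D$.

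(b) If $w\le n$ and $r=\lfloor w/10\rfloor$, then the edges of $\partial S$ inside any $Q(v,r)$ have total capacity at most $Cw^D$.

*Proof.* (a) Take $u\in S\cap Q(v,r)$. Then $|S\cap Q(u,2r)|\ge cr^d$. This is immediate if $Q(u,r)$ meets $L_0$, and otherwise follows from Lemma 4. The same argument applies to the complement. By (P), at least $cr^D$ edges of $\partial S$ lie in $Q(v,3r)$. Now use (2).

(b) We may assume that $Q(v,r)$ contains an edge of $\partial S$. Let $Y_j$ be the set of vertices joined to $Q(v,r)$ by a path with at most $j$ light edges. For $j\le r$ it lies in $Q(v,3r)$. The sets $\partial Y_j$ are disjoint and consist of light edges. So $t(\partial Y_j)\le Cr^D$ for some $j<r$.

The ball $Q(v,3r)$ either misses $L_0$ or lies in $L_w$. Hence $S\setminus Y_j$ or $S\cup Y_j$ is admissible. This change deletes all boundary edges inside $Y_j$ and adds only edges of $\partial Y_j$. Minimality of $S$ gives the claim. ∎

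**Lemma 6.** Let $\mathcal P$ be a finite deterministic family of pairs of cuts $A\subset B$. Suppose that on $\mathcal G'$ the canonical minimizer for $(L_0,L_w)$ lies between the two cuts of some pair. If $\mu\le g(0)$ and $\mathbb E\Phi(A,B)\ge\mu$ for all pairs, then
$$g(w)\ge\mu-C\big(n^D\log(2|\mathcal P|)\big)^{1/2}.$$

*Proof.* Discard the pairs that admit no cut with at most $N$ boundary edges. Put $\Xi=\max_{\mathcal P}(\mathbb E\Phi^N(A,B)-\Phi^N(A,B))_+$. By (C1) and a union bound, $\mathbb E\Xi\le C(N\log(2|\mathcal P|))^{1/2}$. Since $\mathbb E\Phi^N(A,B)\ge\mu$, we have $\Phi(L_0,L_w)\ge\mu\mathbf 1_{\mathcal G'}-\Xi$. Take expectations. ∎

**Proposition 7.** For large $n$ and every $n$-box:

(a) $g(w)-g(w+1)\le Cn^Dw^{-1-D/2}$ for $(\log n)^5\le w\le n$.

(b) $g(\lfloor\sqrt n\rfloor)-g(w)\le Cn^{D-1/4}$ for $\sqrt n\le w\le e^{k/3}$.

*Proof.* (a) By convexity we may assume $w\le n/10$. Let $S$ be the canonical minimizer for $(L_0,L_w)$. Put $\ell=\lfloor\theta w\rfloor$, where the constant $\theta\le1/10$ is chosen below. Partition $L_w\setminus L_0$ into boxes with sides between $\ell$ and $2\ell$, called cells. A cell is *mixed* if it meets both $S$ and its complement.

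*Step 1: enclosing the surface.* Fix a ball of radius $w$ in $\Lambda$, and assume $\mathcal G$. By Lemma 5(b), the part of $\partial S$ over the doubled ball has capacity at most $Cw^D$. By Lemma 5(a), each mixed cell has capacity at least $c\ell^D$ of $\partial S$ within distance $8\ell$. These neighbourhoods have bounded overlap. So at most $C(w/\ell)^D$ mixed cells have a site over the ball. Their total volume is at most $C_1\theta w^d$, with $C_1$ independent of $\theta$.

Let $\mathcal P$ consist of all pairs $A\subset B$ such that:

- each of $A,B$ is the union of $L_0$ and some cells;
- $B\setminus A$ has at most $C_1\theta w^d$ sites over each ball of radius $w$ in $\Lambda$.

On $\mathcal G$, the cut $S$ lies between the cuts of such a pair. Counting cells gives $\log|\mathcal P|\le C_\theta(n/w)^D$.

*Step 2: flattening the enclosure.* Fix $(A,B)\in\mathcal P$. Let $S^*$ be the canonical minimizer for the pair $(A^*,B^*)$ of Lemma 3, and put $h=\lfloor w/4\rfloor$. We claim that $L_{-h}\subset S^*\subset L_h$ on $\mathcal G$.

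If $v\in S^*$ has height greater than $h$, then $Q(v,h)$ misses $L_0\supset A^*$. Lemma 4 gives
$$ch^d\le|Q(v,h)\cap(B^*\setminus L_0)|\le C_1\theta w^d .$$
We fix $\theta$ so small that this is impossible. The other inclusion is symmetric.

So $\Phi(A^*,B^*)\ge\Phi(L_{-h},L_h)$ on $\mathcal G$. By Lemma 3 and Cauchy–Schwarz,
$$\mathbb E\Phi(A,B)\ge g(2h)-\mathbb E[T(L_0);\mathcal G^c]\ge g(2h)-1.$$
Lemma 6 now gives $g(2h)-g(w)\le Cn^Dw^{-D/2}$. Since $w-2h\ge w/2$, convexity gives (a).

(b) Assume $\mathcal G'$ and take $r=\lfloor n/10\rfloor$. The set $\partial S$ is connected. If its vertical extent is $y$, it therefore passes through the centres of at least $cy/n$ disjoint balls of radius $4r$. By Lemma 5(a), each carries capacity at least $cn^D$. Since $T(S)\le Cn^D$, we get $L_i\subset S\subset L_{i+C_2n}$ for some $0\le i\le w$ and an integer constant $C_2$.

Lemma 6 gives $g(w)\ge g(C_2n)-Cn^{D/2}\log n$. Summing (a), and using convexity beyond $n$, gives $g(\lfloor\sqrt n\rfloor)-g(C_2n)\le Cn^{3D/4}$. Both errors are $O(n^{D-1/4})$. ∎

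**Lemma 8.** Under (1), there is a number $\mu$ with $\|\Phi(L_0,L_w)-\mu\|_4\le Ckn^{D/2}$.

*Proof.* Let $\tilde t_e=\min(t_e,M')$, where $M'=2dMk+1$. On $\mathcal G$, no $\tilde t$-minimizer $S$ uses an edge $e$ with $\tilde t_e=M'$. Indeed, the cluster $Y$ of non-light edges containing $e$ has at most $k$ vertices. So $S\setminus Y$ or $S\cup Y$ is admissible, and it is cheaper by at least $M'-2dMk>0$.

Let $\tilde\Phi^N$ denote $\Phi^N(L_0,L_w)$ computed with $\tilde t$. We have shown that $\Phi(L_0,L_w)=\tilde\Phi^N$ on $\mathcal G'$. Both variables are at most $\prod_{i=0}^3T(L_i)^{1/4}$, whose $L^8$ norm is $O(n^D)$. Their difference is therefore negligible in $L^4$. Apply (C2) to $\tilde\Phi^N$. ∎

## 5. Proof of Theorem 1

Let $\Lambda=\{0,\dots,n\}^D$, $H\ge2$ and $w=H-1$. Write $\Phi_i=\Phi(L_i,L_{i+w})$ and $\Phi=\Phi_0$, and let $S$ be the canonical minimizer for $\Phi$. Both $\Phi_0$ and $\Phi_1$ are at least $\Phi(L_0,L_{w+1})$, so
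$$\mathbb E|\Phi_1-\Phi_0|\le2\big(g(w)-g(w+1)\big).\tag{4}$$

Following [DHS], write $t_e=G^{-1}(U_e)$, where $G^{-1}$ is the quantile function and the $U_e$ are independent and uniform on $(0,1)$. Let $\partial_{e,j}$ be the increment in the $j$-th binary digit of $U_e$. Put
$$q_e=\mathbb E\big[\mathbf 1_{e\in\partial S}\,(1+\log(1/U_e))\big]\le2,\qquad\Theta=n^D+\log H.$$
The next lemma adapts the estimates of [DHS] to cuts. It holds for all $n,H\ge2$.

**Lemma 9.** For $p=1,2$ we have $\sum_j\|\partial_{e,j}\Phi\|_p^p\le Cq_e$. Moreover, $\sum_eq_e\le C\Theta$.

*Proof.* Condition on all capacities other than $t_e$. Then $\Phi$ equals a constant plus $\chi(U_e)$, where $\chi=\min(G^{-1},\tau)$ for some $\tau\in[0,\infty]$. Every minimizer uses $e$ when $t_e<\tau$. With $\pi=G([0,\tau))$, the conditional version of $q_e$ is therefore at least $\pi(1+\log(1/\pi))$.

Put $s=2^{-j}$. Since $\chi$ is non-negative and non-decreasing, the conditional $p$-th moment of $\partial_{e,j}\Phi$ is at most
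$$2\int_0^{1-s}\big(\chi(u+s)^p-\chi(u)^p\big)\,du=2\int_{1-s}^1\chi^p-2\int_0^s\chi^p.\tag{5}$$

If $\pi\ge1/2$, the sum of (5) over $j$ is at most $2\int_0^1G^{-1}(u)^p\log_2\frac1{1-u}\,du$. This is a finite constant, by the moment assumption and the inequality $xy\le2x\log(1+x)+ye^{y/2}$ for $x,y\ge0$.

If $\pi<1/2$, then $\tau\le G^{-1}(1/2)$ and $\chi=\tau$ on $(\pi,1)$. So (5) is at most $C\min(2^{-j},\pi)$, and its sum over $j$ is at most $C\pi(1+\log(1/\pi))$. This proves the first claim.

Now let $X_e=\frac12(1+\log(1/U_e))-\beta t_e$. As $\beta\to\infty$, $\mathbb Ee^{X_e}$ tends to $2e^{1/2}G(\{0\})^{1/2}$. So for small $p_0$ we can fix $\beta$ with $\mathbb Ee^{X_e}\le1/(2C_d)$. Summing over all connected edge sets $E$ in $\Lambda\times[0,H]$,
$$\mathbb E\sum_E\exp\Big(\sum_{e\in E}X_e\Big)\le Cn^DH.$$
Since $\partial S$ is connected, Jensen's inequality gives $\frac12\sum_eq_e-\beta\,\mathbb E\Phi\le\log(Cn^DH)$. Finally, $\mathbb E\Phi\le Cn^D$. ∎

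We use the averaging trick of [BKS] in the form of [AZ, DHS]. For an integer $K$ let $\Psi=K^{-1}\sum_{i=0}^{K-1}\Phi_i$. By stationarity and Hölder's inequality,
$$\|\Phi-\Psi\|_2^2\le K^2\,\|\Phi_1-\Phi_0\|_1^{2/3}\,\|\Phi_1-\Phi_0\|_4^{4/3}.\tag{6}$$

By convexity of norms, Lemma 9 holds for $\Psi$ with $q_e$ replaced by $\bar q_e=K^{-1}\sum_{i=0}^{K-1}q_{e-i\mathbf e_d}$. Let $\sigma(x)$ be the sum of $q_e$ over column $x$, and put
$$J=\{x\in\Lambda:\sigma(x)>\sqrt K\}.$$
In column $x$, the numbers $\bar q_e$ sum to $\sigma(x)$, and each is at most $\min(2,\sigma(x)/K)$. Hence
$$\sum_e\bar q_e^{\,2}\le C\Theta K^{-1/2}+2\sum_{x\in J}\sigma(x).\tag{7}$$
By (C3),
$$\operatorname{Var}\Phi\le2\|\Phi-\Psi\|_2^2+\frac{C\Theta}{\log\lambda}+C\lambda^2\sum_e\bar q_e^{\,2}.$$
It therefore suffices to bound (6) and (7) by $C\Theta H^{-c}$. The choice $\lambda=H^{c/4}$ then gives $\operatorname{Var}\Phi\le C\Theta/\log H$.

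**Proposition 10.** Let $0<\gamma\le1/(20D)$. There are constants $A_0$ and $C$ such that the following holds for large $n$. If
$$(\log n)^{A_0}\le H\le n^{20D}\qquad\text{and}\qquad\mathbb E|\Phi_1-\Phi_0|\le n^{D/2}H^{-\gamma},$$
then $\operatorname{Var}\Phi\le Cn^D/\log H$.

*Proof.* Here $\Theta\le Cn^D$. Take $K=\lceil H^{\gamma/10}\rceil$. By Lemma 8, (6) is at most $Ck^{4/3}n^DH^{-7\gamma/15}$.

To control $J$ we compare with smaller cylinders, as in [DG]. Proposition 7(b) replaces the estimate of Zhang used there. Put $m=\lfloor K^{1/(4D)}\rfloor$ and $h=\lfloor\sqrt m\rfloor$, and partition $\Lambda$ into $m$-boxes $R$.

Take the union of the minimizers between $L_0$ and $L_h$ over the boxes $R$. At most $Cn^Dh/m$ edges join different boxes at heights $1,\dots,h$. Therefore
$$g_\Lambda(w)\le g_\Lambda(h)\le\sum_Rg_R(h)+Cn^Dh/m\le\sum_Rg_R(w)+Cn^Dm^{-1/4}.$$
The last step is Proposition 7(b) for $m$-boxes. It applies because $m$ is large and $\sqrt m\le w\le m^C$.

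Call $R$ *far* if its distance from $J$ exceeds $2k+2$. At most $Ck^D|J|$ boxes are not far, and $|J|\le Cn^DK^{-1/2}$. The restriction of $S$ to each $R\times\mathbb Z$ is an admissible cut there. Hence the edges of $\partial S$ that are not inside a cylinder over a far box have expected total capacity at most
$$g_\Lambda(w)-\sum_{R\text{ far}}g_R(w)\le Cn^Dm^{-1/4}+Ck^D|J|m^D\le Ck^Dn^Dm^{-1/4}.$$

By (2), the same bound holds, up to a constant, for the expected number of edges of $\partial S$ in the columns of $J$. The contribution of $\mathcal G^c$ is negligible. Since $q_e\le(1+k)\mathbb P(e\in\partial S)+e^{-k}$, we obtain
$$\sum_{x\in J}\sigma(x)\le Ck^{D+1}n^Dm^{-1/4}.$$
For large $A_0$, both (6) and (7) are thus at most $Cn^DH^{-c}$. ∎

*Proof of Theorem 1.* Suppose first that $n^{D/(D+2)+\varepsilon}\le H\le n^{20D}$. We may assume that $\varepsilon$ is small and $n$ is large. Apply Proposition 7(a) at the width $\lceil n^{D/(D+2)+\varepsilon}\rceil-1$. By (4) and convexity,
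$$\mathbb E|\Phi_1-\Phi_0|\le Cn^{D/2-\varepsilon(D+2)/2}\le n^{D/2}H^{-\varepsilon/(20D)}.$$
So Proposition 10 applies.

Suppose next that $H>n^{20D}$, and take $K=\lceil H^{1/10}\rceil$. By (4) and convexity, $\|\Phi_1-\Phi_0\|_1\le2g(0)/H$. Also $\Phi\le(T(L_0)T(L_1))^{1/2}$, so $\|\Phi\|_4\le Cn^D$. Thus (6) is at most $Cn^{2D}H^{1/5-2/3}\le Cn^DH^{-1/3}$. Moreover, $\sum_e\bar q_e^{\,2}\le C\Theta^2/K\le C\Theta H^{-1/20}$. This proves the main assertion.

Finally let $d=2$, and put $m=\lceil H^{5/2}\rceil$. For $n\le2m$ the bound is already proved, apart from finitely many pairs $(n,H)$. For larger $n$, split $\Lambda$ into intervals $I$ having between $m$ and $2m$ points.

For each $I$, the flow $\Phi$ differs from the sum of the flows over $I$, to its left, and to its right, by at most the capacity of a fixed set of $2H$ edges. The last two flows do not depend on the columns of $I$. The Efron–Stein inequality for these blocks of columns gives
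$$\operatorname{Var}\Phi\le C\frac nm\Big(\frac m{\log H}+H^2\Big)\le\frac{Cn}{\log H}.\qquad∎$$

## 6. Rigidity with free boundary

Now let $D\ge3$, $\Lambda=\{0,\dots,n\}^D$ and $t_e\in[1,1+\delta]$ with $\delta\le1/4$. In this section the constants $c,C$ depend only on $d$.

We use vertically periodic capacities, with an arbitrary period $P$, which are i.i.d. within one period. Let $\mathcal S$ be the family of cuts whose boundary contains no two edges differing by a multiple of $P\mathbf e_d$. Put
$$\Phi^\circ(t)=\min_{S\in\mathcal S}T(S)\in\big[\,|\Lambda|,(1+\delta)|\Lambda|\,\big].$$
For $\psi:\Lambda\to\mathbb Z$, define $t^\psi_e=t_{e+\psi(x)\mathbf e_d}$ for $e$ in column $x$. Then $t^\psi$ has the law of $t$, and adding a constant to $\psi$ does not change $\Phi^\circ(t^\psi)$.

### Removing walls

For a cut $S$ and $x\in\Lambda$, define
$$\nu(x)=\#\{\text{vertical edges of }\partial S\text{ over }x\}-1+\tfrac12\#\{\text{horizontal edges of }\partial S\text{ with an endpoint over }x\}.$$
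Call $x$ *rough* if $\nu(x)>0$. Over a non-rough site, $S$ is a half-line, and it is the same half-line over all neighbouring sites.

Following [Do], a *wall* is a $*$-connected (that is, $\ell^\infty$-connected) component of the set of rough sites. For a union $W$ of walls, put $\nu(W)=\sum_{x\in W}\nu(x)\ge|W|/2$. Exactly $|W|+\nu(W)$ edges of $\partial S$ belong to the columns of $W$.

**Lemma 11.** Let $S$ be a minimizer for $\Phi^\circ(t)$, and let $W$ be a union of its walls. There is $\psi_W:\Lambda\to\mathbb Z$ whose gradient equals $\nabla\varphi_S$ on edges inside $W$ and vanishes elsewhere. It satisfies $\|\nabla\psi_W\|_1\le\nu(W)$ and
$$\Phi^\circ(t^{\psi_W})\le\Phi^\circ(t)-\nu(W)/2.$$

*Proof.* If a unit square of $\Lambda$ meets $W$, all its rough corners lie in $W$. So the prescribed gradient agrees with $\nabla\varphi_S$ on that square. On the other squares it vanishes. It is therefore curl-free, and $\psi_W$ exists. The gradient bound holds because $|\varphi_S(x)-\varphi_S(y)|$ is at most the number of boundary edges between neighbouring columns $x,y$.

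Define $S'$ as follows. Over $x\notin W$, translate $S$ down by $\psi_W(x)$. Over $x\in W$, take the half-line $\{z\le\varphi_S(x)-\psi_W(x)\}$.

Each column of $W$ now contains exactly one boundary edge. In the other columns the boundary edges have been translated together with their capacities. Hence $S'\in\mathcal S$, and its $t^{\psi_W}$-capacity is at most $T(S)-\nu(W)+\delta|W|$. ∎

### Shifts change the minimum little

Fix $o\in\Lambda$. For $u\ge1$, let $\mathcal T_u$ be the set of $\psi:\Lambda\to\mathbb Z$ such that:

- $\|\nabla\psi\|_1\le u$;
- some $*$-connected set $F\ni o$ with $|F|\le u$ contains an endpoint of every edge on which $\nabla\psi\ne0$.

Note that $\mathcal T_u+\mathcal T_{u'}\subset\mathcal T_{u+u'}$. Put $\kappa=1/100$ and
$$\Gamma(u)=\max_{\psi\in\mathcal T_u}|\Phi^\circ(t^\psi)-\Phi^\circ(t)|\le\delta|\Lambda|.$$
For $V\in\{1,2,4,\dots\}$, let $\mathcal B_V(o)$ be the event that $V$ is the largest power of two with $\Gamma(V)>\kappa V$.

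**Lemma 12.** If $\delta$ is small enough, depending on $d$, then $\mathbb P(\mathcal B_V(o))\le C\exp(-cV^{1/4}/\delta^2)$.

*Proof.* *Step 1: an area bound.* On $\mathcal B_V(o)$ we have $\Gamma(u)\le2\kappa u$ for all $u\ge V$. Let $u\ge V$ and $\psi\in\mathcal T_u$, and let $F\ni o$ be $*$-connected with $|F|\le u$. We claim that every minimizer for $t^\psi$ has at most $2u$ boundary edges in the columns of $F$.

Let $W$ be the union of its walls that meet $F$. Then $\psi_W\in\mathcal T_{u+2\nu(W)}$. Lemma 11, applied to $t^\psi$, gives
$$\nu(W)/2\le\Gamma(u)+\Gamma(2u+2\nu(W))\le6\kappa u+4\kappa\nu(W).$$
So $\nu(W)\le u$. The number of edges in question is at most $|F|+\nu(W)\le2u$.

*Step 2: coarse-graining, as in* [FFS]. For each power of two $\ell\le n+1$, fix a product partition of $\Lambda$ into boxes with sides in $[\ell,2\ell)$. Let $\psi\in\mathcal T_V$, with associated set $F$. Let $\psi_\ell$ equal the lower median of $\psi$ on each box. Applying (P) to boxes, and to unions of two adjacent boxes, gives
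$$\|\psi-\psi_\ell\|_1\le C\ell V,\qquad\sum_{R\sim R'}|\psi_\ell(R)-\psi_\ell(R')|\le N_\ell:=CV\ell^{1-D}.\tag{8}$$
We have $\psi_1=\psi$. Also, $\psi_\ell$ is constant if $N_\ell<1$ or $2\ell>n+1$. Call the remaining scales *active*. They satisfy $\ell\le C\sqrt V$.

For an active $\ell$ we count the possible pairs $(\psi_\ell,\psi_{2\ell})$, up to a common additive constant. Describe $\nabla\psi_\ell$ by a list of $j\le N_\ell$ signed unit jumps between adjacent boxes. At each jump, $F$ meets one of the two boxes, so we can mark the jump by a point of $F$ there. Order the marks along a $*$-walk of length at most $2V$ that starts at $o$ and visits all of $F$. Their increments then have total $\ell^1$-length at most $2DV$. So there are at most $(C(1+V/j))^{Dj}$ lists of length $j\ge1$.

The same count applies to $\nabla\psi_{2\ell}$. By (8), the relative additive constant has at most $1+C\ell V/|\Lambda|\le CN_\ell$ possible values. The number of pairs is therefore at most
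$$\exp\big(CV\ell^{1-D}\log(2\ell)\big)\le\exp(CV\ell^{-3/2}).\tag{9}$$
Here we used $D\ge3$.

*Step 3: concentration.* Let $F'=F\cup\{\psi\ne\psi_\ell\}\cup\{\psi\ne\psi_{2\ell}\}$. The median is attained in each box. So each component of $\{\psi\ne\psi_\ell\}$ within a box has a boundary edge on which $\nabla\psi\ne0$, and thus meets or neighbours $F$. The same holds at scale $2\ell$. Hence $F'$ is $*$-connected. By (8), it witnesses that $\psi_\ell,\psi_{2\ell}\in\mathcal T_u$ for $u=C\ell V$.

Let $Y=\{\psi_\ell\ne\psi_{2\ell}\}\subset F'$. Let $\Phi^Y$ be the minimum over cuts in $\mathcal S$ with at most $2u$ boundary edges in the columns of $Y$. By Step 1, on $\mathcal B_V(o)$ we have $\Phi^Y=\Phi^\circ$ for both $t^{\psi_\ell}$ and $t^{\psi_{2\ell}}$.

These two environments agree outside the columns of $Y$. Given the capacities outside those columns, they have the same law. The definition of $\mathcal S$ ensures that no cut uses a variable twice. So (C2), applied conditionally, gives
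$$\mathbb P\big(|\Phi^Y(t^{\psi_\ell})-\Phi^Y(t^{\psi_{2\ell}})|>\kappa(1-2^{-1/4})V\ell^{-1/4}\big)\le8\exp(-cV\ell^{-3/2}/\delta^2).\tag{10}$$

The thresholds in (10) sum over $\ell$ to at most $\kappa V$. So on $\mathcal B_V(o)$ the event in (10) occurs for some active $\ell$ and some pair. For small $\delta$, the exponent in (10) dominates that in (9). There are $O(\log 2V)$ active scales, and each satisfies $V\ell^{-3/2}\ge cV^{1/4}$. A union bound completes the proof. ∎

Let $E_z$ be the set of vertical edges between heights $z$ and $z+1$. Call a cut *$\eta$-flat* if $|\partial S\cap E_z|\ge(1-\eta)|\Lambda|$ for some $z$. Put $\rho=\lfloor(\log n)^{6d}\rfloor$.

**Proposition 13.** Let $\eta\in(0,1)$. If $\delta\le\delta_0(d,\eta)$ and $n$ is large, then for every period $P$:

(a) With probability at least $0.99$, every minimizer for $\Phi^\circ$ is $\eta$-flat.

(b) With probability at least $1-1/n$, every minimizer lies between $L_j$ and $L_{j+\rho}$ for some $j$.

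*Proof.* Let $S$ be a minimizer. If the bounding box of a wall $W$ has sides at most $n/2$, its complement in $\Lambda$ is connected. We then normalize $\psi_W$ to vanish on that complement, so that $|\psi_W|\le\nu(W)$. If all walls are this small, then
$$\varphi_S=z_0+\sum_W\psi_W\qquad\text{for some }z_0\in\mathbb Z.\tag{11}$$

(a) Call $o$ *good* if no $\mathcal B_V(o)$ occurs. Then $\Gamma(u)\le2\kappa u$ for all $u\ge1$. A wall $W$ at $\ell^\infty$-distance $r$ from $o$ has $\psi_W\in\mathcal T_{r+2\nu(W)}$. Lemma 11 gives $\nu(W)/2\le2\kappa(r+2\nu(W))$, and so $r\ge23\nu(W)\ge11|W|$.

Thus, if a good point exists, (11) holds, and every good point lies outside all the bounding boxes. So $\partial S$ contains the edge of $E_{z_0}$ over each good point. By Lemma 12, for small $\delta$ each point is good with probability at least $1-\eta/100$. Markov's inequality gives (a).

(b) Put $V_0=(\log n)^5$. If a wall has $\nu(W)\ge V_0$, take $o\in W$ and $u=2\nu(W)$. Lemma 11 gives $\Gamma(u)\ge u/4$, so $\mathcal B_V(o)$ occurs for some $V\ge V_0$. By Lemma 12 and a union bound, with probability at least $1-1/n$ all walls therefore have $\nu(W)<V_0$.

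In that case each site lies in at most $CV_0^D$ bounding boxes. So (11) gives $|\varphi_S-z_0|\le\rho_0$ for an integer $\rho_0\le CV_0^d$.

It remains to bound overhangs. Both $S$ and its complement are connected, since flipping a finite component preserves membership in $\mathcal S$ and lowers the capacity. Suppose that $(x,z)\in S$ with $z>z_0+\rho_0$, and follow a path in $S$ from this vertex down to height $z_0+\rho_0$. Until it reaches that height, the path stays over rough sites, and hence over a single wall $W$.

At each height in $(z_0+\rho_0,z]$, the set $S$ thus has a site over $W$, but none over a non-rough site. So there is a horizontal boundary edge over $W$ at each such height. This forces $z\le z_0+\rho_0+V_0$. The complement is treated in the same way. ∎

## 7. Proof of Theorem 2

We return to i.i.d. capacities and the notation of Section 5. Extend periodically the capacities of the edges whose lower height lies in $\{0,\dots,P-1\}$. Every cut between $L_0$ and $L_{P-1}$ belongs to $\mathcal S$ and keeps its capacity. So a minimizer for $\Phi^\circ$ that lies in a sub-slab of this slab is also a minimizer for that sub-slab.

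A cut between $L_j$ and $L_{j+\rho}$ has a translate, by a multiple of $P$, lying between $L_i$ and $L_{i+y}$ for at least $y-\rho+1$ residues $i$ modulo $P$, provided $\rho\le y<P$. The periodic environment is stationary. Averaging over $i$, Proposition 13 therefore has two consequences.

Taking $P=H$ and $y=H-1$ gives
$$\mathbb P(\text{some minimizer for }\Phi\text{ is }\eta\text{-flat})\ge(0.99-1/n)(1-\rho/H)\ge3/4.\tag{12}$$
Now take $P=H+1$ and $y=H-2$. A minimizer for $\Phi^\circ$ between $L_1$ and $L_{H-1}$ is optimal for both $\Phi_0$ and $\Phi_1$. Hence
$$\mathbb P(\Phi_0\ne\Phi_1)\le\frac1n+\frac{\rho+2}H.\tag{13}$$

### Upper bound

For $H\ge n$, use Theorem 1. For $(\log n)^C\le H\le n$ with $C$ large, Lemma 8, (13) and Hölder's inequality give
$$\mathbb E|\Phi_1-\Phi_0|\le Ckn^{D/2}(\rho/H)^{3/4}\le n^{D/2}H^{-1/(20D)}.$$
So Proposition 10 applies.

### Lower bound

We slightly lower the capacities of one layer, and bound the cost of this change of measure. Write $t_e=1+\delta\xi_e$, and let $t'_e=1+\delta\xi_e'$ be an independent copy. Put
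$$\alpha=\mathbb E(\xi_e-\xi'_e)_+>0,\qquad\eta=\frac\alpha4,\qquad\zeta=(|\Lambda|\log H)^{-1/2},\qquad s=\frac{\alpha\delta\zeta|\Lambda|}{16}.$$
This choice of $\eta$ fixes $\delta_0$. Since $s^2$ has order $n^D/\log H$, it suffices to prove $\operatorname{Var}\Phi\ge cs^2$. We may assume $\operatorname{Var}\Phi\le s^2/8$.

Mark each edge independently with probability $\zeta$. Put $\Delta_e=(t_e-t_e')_+$ for marked edges, and $\Delta_e=0$ otherwise. For $0\le z<H$, obtain the environment $t^{(z)}$ by subtracting $\Delta_e$ from $t_e$ for all $e\in E_z$. Let $\Phi^{(z)}$ and $S^{(z)}$ be its minimum and canonical minimizer. Define
$$X=\sum_{z=0}^{H-1}\mathbf 1\{\Phi^{(z)}\le\mathbb E\Phi-s\}\sum_{e\in\partial S^{(z)}\cap E_z}\Delta_e .$$

*A lower bound on $\mathbb EX$.* With probability at least $1/2$, the following three events, which depend only on $t$, all occur:

1. Some minimizer $S_0$ is $\eta$-flat.
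2. $\Phi\le\mathbb E\Phi+s$.
3. For every $0\le z<H$, $\ \sum_{e\in E_z}\mathbb E[(\xi_e-\xi_e')_+\mid t]\ge\alpha|\Lambda|/2$.

Indeed, their failure probabilities are at most $1/4$, $1/8$ and $He^{-\alpha^2|\Lambda|/2}\le1/8$. These bounds come from (12), Chebyshev's inequality and Hoeffding's inequality respectively.

Condition on such a $t$, and let $z$ be the flat level of $S_0$. The sum $\sum_{e\in\partial S_0\cap E_z}\Delta_e$ has independent terms in $[0,\delta]$, and its mean is at least $4s$. If the constant $c$ in the condition $H\le e^{cn^D}$ is small, then $s\ge2\delta$. By Chebyshev's inequality, the sum is then at least $2s$ with probability at least $1/2$.

In that case $\Phi^{(z)}\le\Phi-2s\le\mathbb E\Phi-s$, and
$$\sum_{e\in\partial S^{(z)}\cap E_z}\Delta_e=T(S^{(z)})-\Phi^{(z)}\ge\Phi-\Phi^{(z)}\ge2s.$$
Hence $\mathbb EX\ge s/2$.

*An upper bound on $\mathbb EX$.* The law of $\min(t_e,t_e')$ has a density $f\le2$ with respect to $G$. So the law of $t^{(z)}$ has density
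$$R_z=\prod_{e\in E_z}\big(1+\zeta(f(t_e)-1)\big)$$
with respect to the law of $t$. Given $t^{(z)}$, an edge of $E_z$ is marked with probability $\zeta f/(1-\zeta+\zeta f)\le2\zeta$. Also, $\sum_z|\partial S\cap E_z|\le\Phi\le2|\Lambda|$. Therefore
$$\mathbb EX\le2\delta\zeta\sum_z\mathbb E\big[R_z\,|\partial S\cap E_z|\,;\,\Phi\le\mathbb E\Phi-s\big]\le4\delta\zeta|\Lambda|\,\big\|\max_zR_z\big\|_2\;\mathbb P(\Phi\le\mathbb E\Phi-s)^{1/2}.$$

The variables $f(t_e)-1$ are centred and lie in $[-1,1]$. Hoeffding's lemma gives $\mathbb ER_z^q\le\exp(q^2\zeta^2|\Lambda|/2)$ for $q>0$. Taking $q=\log H\ge2$,
$$\big\|\max_zR_z\big\|_2\le\Big(\sum_z\mathbb ER_z^q\Big)^{1/q}\le e^{3/2}.$$

Comparing the two bounds on $\mathbb EX$ yields
$$\mathbb P(\Phi\le\mathbb E\Phi-s)\ge\Big(\frac{\alpha}{128\,e^{3/2}}\Big)^2 .$$
Hence $\operatorname{Var}\Phi\ge cs^2\ge c'n^{d-1}/\log H$. ∎
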